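\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pc}{\mathcal{P}_{c}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sh}{Sh}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Optimal regularity of the escape rate]{Contracting isometries and the optimal regularity of the escape rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

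\begin{abstract}
Consider a countable group acting on a geodesic metric space with two independent contracting isometries. Choi showed that the escape rate of a non-elementary random walk with finite first moment is a $C^{1}$ function of the step distribution. We prove that it is $C^{2}$ on each class of mutually comparable measures. This is optimal: already for symmetric nearest-neighbor walks on a free group acting on a Gromov hyperbolic graph, the second derivative can violate any prescribed modulus of continuity at every point. In the presence of a WPD element, we also prove that the asymptotic entropy is differentiable, assuming finite entropy and no moment condition.

\medskip
\noindent{\bf MSC classes:} 20F67, 60B15, 60G50
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Suppose that a countable group $G$ acts by isometries on a geodesic metric space $(X,d)$ with basepoint $o$. For a probability measure $\mu$ on $G$, put
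\[
L(\mu):=\sum_{g}\mu(g)\,d(o,go),\qquad H(\mu):=-\sum_{g}\mu(g)\log\mu(g).
\]
The random walk driven by $\mu$ has two basic invariants, the \emph{escape rate} and the \emph{asymptotic entropy}:
\[
l(\mu):=\lim_{n}\frac{L(\mu^{\ast n})}{n},\qquad h(\mu):=\lim_{n}\frac{H(\mu^{\ast n})}{n}.
\]
We study their dependence on $\mu$ when $\mu$ is \emph{non-elementary}, that is, when some two products of elements of $\supp\mu$ are independent contracting isometries. This covers the usual random walks on Gromov hyperbolic spaces, rank-one CAT(0) spaces, Teichm\"uller space and Outer space. In this generality, the best result we know of is the following.

\begin{thm}[Choi \cite{Cho24}]\label{thm:choi}
Let $\mu$ be non-elementary with finite first moment, and give signed measures the norm $\sum_{g}(1+d(o,go))|\eta(g)|$. Then $l$ is Lipschitz at $\mu$. It is differentiable at $t=0$ along every curve of probability measures $\mu_{t}=\mu+t\eta+o(t)$ with $\eta\ll\mu$, and the derivative is continuous in $(\mu,\eta)$.
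\end{thm}

To discuss higher derivatives, let $\U(\mu)$ be the set of probability measures $\nu$ such that $C^{-1}\mu\le\nu\le C\mu$ for some $C$. The signed measures $\eta$ on $\supp\mu$ with total mass $0$ and
\[
\|\eta\|_{\mu}:=\sup_{g\in\supp\mu}|\eta(g)|/\mu(g)<\infty
\]
form a Banach space, and $\U(\mu)-\mu$ is an open convex subset of it. When $\mu$ has finite support, $\U(\mu)$ is the open simplex of measures with the same support. Our first two theorems determine the regularity of $l$ on this set.

\begin{theorem}\label{thm:C2}
Let $\mu$ be a non-elementary probability measure on $G$ with finite first moment. Then $l$ is twice continuously Fr\'echet differentiable on $\U(\mu)$.

In particular, if $\mu_{1},\ldots,\mu_{k}$ have finite first moment and their average is non-elementary, then $(p_{1},\ldots,p_{k})\mapsto l(\sum_{i}p_{i}\mu_{i})$ is of class $C^{2}$ on the open simplex.
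\end{theorem}

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Let $\omega:(0,\infty)\to(0,\infty)$ be non-decreasing with $\omega(0+)=0$. On $F_{2}=\langle a,b\rangle$ let
\[
\mu_{p}:=\tfrac{p}{2}(\delta_{a}+\delta_{a^{-1}})+\tfrac{1-p}{2}(\delta_{b}+\delta_{b^{-1}}).
\]
There is an action of $F_{2}$ on a Gromov hyperbolic graph for which $\ell(p):=l(\mu_{p})$ satisfies
\[
\limsup_{p'\to p}\frac{|\ell''(p')-\ell''(p)|}{\omega(|p'-p|)}=\infty\qquad\text{for every }p\in(0,1).
\]
\item There is an action of $F_{3}=\langle a,b,c\rangle$ on a Gromov hyperbolic graph for which
\[
l\big(\tfrac{1-t}{2}(\delta_{a}+\delta_{b})+t\delta_{c}\big)=1+\tfrac{t}{4}\cos(\log t)\qquad(0<t\le1).
\]
\end{enumerate}
In both cases the orbit maps are quasi-isometries.
\end{theorem}

By Item (1), $C^{2}$ cannot be replaced in Theorem \ref{thm:C2} by $C^{2,\alpha}$ for any $\alpha>0$. By Item (2), even the one-sided first derivative may fail to exist at a non-elementary measure on the boundary of the simplex.

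Higher regularity was previously obtained under additional geometric assumptions. For word metrics on hyperbolic groups and finitely supported admissible measures, the escape rate is Lipschitz (Ledrappier \cite{Led13}), $C^{1}$ (Mathieu \cite{Mat15}) and in fact analytic (Gou\"ezel \cite{Gou17}). Mathieu and Sisto \cite{MS20} proved differentiability on acylindrically hyperbolic groups. Choi \cite{Cho24} obtained higher derivatives, also in directions of unbounded density, under an exponential squeezing property which is available in CAT($-1$) spaces and CAT(0) cube complexes, for instance. For general hyperbolic and CAT(0) spaces, Teichm\"uller space and Outer space, his results stop at $C^{1}$. He also leaves open whether Gou\"ezel's approach extends to actions on arbitrary hyperbolic spaces. Theorem \ref{thm:sharp} shows that its conclusion does not.

We now come to the entropy. Continuity of $h$ without moment condition is proved in \cite{Cho24} when there is a WPD element; see \cite{Sil26} for continuity on other groups. The differentiability results of \cite{Mat15,Gou17,MS20} require finite support or at least an exponential moment. Choi singles out the problem of differentiating $h$ when only $H(\mu)<\infty$ is assumed. The next theorem solves it. We write
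\[
\|\eta\|_{0}:=\sum_{g}|\eta(g)|,\qquad \|\eta\|_{H}:=\sum_{g}|\eta(g)|\Big(1+\log\frac{1}{\mu(g)}\Big).
\]

\begin{theorem}\label{thm:entropy}
Let $d$ be symmetric and let $H(\mu)<\infty$. Suppose that the semigroup generated by $\supp\mu$ contains two independent contracting isometries, one of which is WPD. Then there exist $C,\epsilon>0$ such that the following hold.
\begin{enumerate}
\item $0\le H(\mu^{\ast n})-nh(\mu)\le\log n+C$ for all $n\ge1$.
\item The function $h$ is Fr\'echet differentiable on $\U(\mu)$, and its derivative locally has modulus of continuity $O(t\log(1/t))$. In particular $h$ is locally $C^{1,\alpha}$ for every $\alpha<1$.
\item If $\nu$ and $\nu'$ are within $\|\cdot\|_{0}$-distance $\epsilon$ of $\mu$ and $H(\nu),H(\nu')\le H(\mu)+1$, then
\[
|h(\nu)-h(\nu')|\le\sum_{g}|\nu(g)-\nu'(g)|\Big(C+\log\frac{1}{\max(\nu(g),\nu'(g))}\Big).
\]
\item If $\|\eta\|_{H}<\infty$ and $\mu_{t}$ are probability measures with $\|\mu_{t}-\mu-t\eta\|_{H}=o(t)$, then $h(\mu_{t})$ is differentiable at $t=0$.
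\end{enumerate}
\end{theorem}

This applies to every admissible measure of finite entropy on a countable acylindrically hyperbolic group. The error in Item (1) is of order $\log n$ already for the simple random walk on $F_{2}$. We do not know whether the logarithm in Item (2) is necessary.

Let us describe the proofs. By a deviation inequality, $(\nu_{1},\ldots,\nu_{n})\mapsto L(\nu_{1}\ast\cdots\ast\nu_{n})$ is a quasimorphism on words whose letters are measures. Regard a step of law $\nu$ as a step of law $\nu\pm\eta$ with a random sign, and cut a path of length about $t^{-2}$ where the sum of the signs is minimal. By the classical Wiener--Hopf factorization, the two pieces are stopped walks for $\nu-t\eta$ and $\nu+t\eta$. One cut has bounded cost, so the second difference of $l$ is $O(t^{2})$. To see that it converges after division by $t^{2}$, we show that a long random stretch decouples the words on its two sides, uniformly in these words. For the entropy, we show that a cut has logarithmic cost.

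Section \ref{section:prelim} lists the facts that we quote, and Section \ref{section:pivoting} proves the deviation inequality in the form we need. Theorems \ref{thm:C2}, \ref{thm:sharp} and \ref{thm:entropy} are proved in Sections \ref{section:diff}, \ref{section:sharp} and \ref{section:entropy}, respectively.

\section{Preliminaries}\label{section:prelim}

\subsection{Contracting isometries}

We use the setting of \cite[Section 2]{Cho24}. The space $X$ is geodesic, and $d$ may be asymmetric. Neighborhoods, diameters and fellow traveling are measured with $\max(d(x,y),d(y,x))$. We put $\|g\|:=d(o,go)$ and $\|g\|^{sym}:=\|g\|+\|g^{-1}\|$. \emph{Finite first moment} means $\sum_{g}\mu(g)\|g\|^{sym}<\infty$. For symmetric metrics and for Outer space, this is the same as $L(\mu)<\infty$.

Let $\pi_{\gamma}$ denote the closest point projection to a path $\gamma$. We call $\gamma$ a \emph{$K$-contracting axis} if $|t-s|/K-K\le d(\gamma(s),\gamma(t))\le K|t-s|+K$ for all $s,t$, and every geodesic avoiding the $K$-neighborhood of $\gamma$ has $\pi_{\gamma}$-image of diameter less than $K$. (These are the BGIP axes of \cite{Cho24}.) An isometry $g$ is \emph{contracting} if $(g^{i}o)_{i\in\Z}$ is a contracting axis. Two such isometries are \emph{independent} if each orbit has bounded projection to the other.

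A contracting $g$ is \emph{WPD} if for each $K$ there is $n>0$ such that only finitely many elements of $G$ move both $o$ and $g^{n}o$ by at most $K$. One may take $n$ arbitrarily large. Indeed, either the admissible $n$ tend to infinity with $K$, or one $n$ works for all $K$; in the second case balls in $G$ are finite and every $n$ works.

\subsection{Random walks and entropy}

Given steps $g_{1},g_{2},\ldots$, we write $Z_{n}:=g_{1}\cdots g_{n}$. Gibbs' inequality says that $H(Y)\le\E\log(1/\zeta(Y))$ for a discrete random variable $Y$ and any measure $\zeta$ of mass at most $1$. Taking $\zeta$ geometric gives
\begin{equation}\label{eqn:gibbs1}
H(K)\le1+\log(1+\E K)
\end{equation}
for a random integer $K\ge0$. For a random finite sequence in $G$ and a probability measure $\zeta$ on $G$, the weights $2^{-R-1}\prod_{i}\zeta(y_{i})$ give
\begin{equation}\label{eqn:gibbs2}
H\big((y_{1},\ldots,y_{R})\big)\le\log2+\E\sum_{i=1}^{R}\log\frac{2}{\zeta(y_{i})}.
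\end{equation}
We also recall from \cite{KV83} that $H(\mu^{\ast(n+1)})-H(\mu^{\ast n})$ decreases to $h(\mu)$.

\subsection{Alignment and Schottky sets}

A sequence of paths $(\gamma_{1},\ldots,\gamma_{n})$, where $\gamma_{i}$ runs from $x_{i}$ to $y_{i}$, is \emph{$D$-aligned} if the sets $\{y_{i}\}\cup\pi_{\gamma_{i}}(\gamma_{i+1})$ and $\{x_{i+1}\}\cup\pi_{\gamma_{i+1}}(\gamma_{i})$ have diameter less than $D$ for all $i<n$. Points count as constant paths. For $s=(s_{1},\ldots,s_{M})\in G^{M}$, let $\Pi(s):=s_{1}\cdots s_{M}$ and let $\Gamma(s)$ be the path $(o,s_{1}o,\ldots,\Pi(s)o)$. The next two facts are our only input on contracting axes; see also \cite{Cho22}.

\begin{fact}[{\cite[Lemma 2.9, Proposition 2.10]{Cho24}}]\label{fact:align}
Let $K>1$.
\begin{enumerate}
\item There is $D(K)>K$ with the following property. If $\gamma,\gamma'$ are $K$-contracting axes beginning at $x,x'$, and $(\gamma,x')$ and $(x,\gamma')$ are $K$-aligned, then $(\gamma,\gamma')$ is $D(K)$-aligned.
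\item For each $D$ there are $E=E(D,K)>\max(D,K)$ and $M(D,K)$ with the following property. Let $\gamma_{1},\ldots,\gamma_{n}$ be $K$-contracting axes with domains longer than $M(D,K)$, and let $(x,\gamma_{1},\ldots,\gamma_{n},y)$ be $D$-aligned. Then each $\gamma_{i}$ $0.1E$-fellow travels a subsegment of any geodesic from $x$ to $y$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Propositions 2.13, 2.16]{Cho24}}]\label{fact:Schottky}
Let $\mu$ be non-elementary. There is $K_{0}>1$ such that, for arbitrarily large $M$, there is a set $S\subseteq(\supp\mu)^{M}$ of cardinality $512$ satisfying:
\begin{enumerate}
\item $\Gamma(s)$ is a $K_{0}$-contracting axis for each $s\in S$;
\item for each $y\in X$, both $(y,\Gamma(s))$ and $(\Gamma(s),\Pi(s)y)$ are $K_{0}$-aligned for all but at most one $s\in S$.
\end{enumerate}
Moreover, let $g$ be one of two independent contracting isometries in the semigroup generated by $\supp\mu$. Then for every large $n$ one can choose $S$, with $M\ge n$, so that each $\Pi(s)$ has the form $ug^{n}u$, where $u$ lies in a finite set. Neither this finite set nor $K_{0}$ depends on $n$.
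\end{fact}

\section{Pivoting technique}\label{section:pivoting}

Fix a non-elementary $\mu$, and put $D_{0}:=D(K_{0})$ and $E_{0}:=E(D_{0},K_{0})$. Take a Schottky set $S$ as in Fact \ref{fact:Schottky}, with $M>M(D_{0},K_{0})$ so large that $\|\Pi(s)\|>E_{0}+4K_{0}$ for all $s\in S$. Choose once and for all a geodesic $[o,zo]$ for each $z\in G$. For $x\in G$ and $s\in S$ define the shadow
\[
\Sh(x,s):=\{z\in G: x\Gamma(s)\text{ $0.1E_{0}$-fellow travels a subsegment of }[o,zo]\}.
\]
For $c>0$, let $\Pc$ be the set of probability measures that give mass at least $c$ to every entry of every $s\in S$.

Without the map $\sigma$, the next estimate is a consequence of Gou\"ezel's pivoting technique \cite{Gou22}, in the form of \cite[Proposition 3.1]{Cho24}. For the entropy we need to forbid one direction $\sigma(x)$ at each point $x$. We give a proof by counting.

\begin{prop}\label{prop:pivot}
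There are $C>0$ and $\rho<1$, depending only on $S$ and $c$, with the following property. Let $\sigma:G\to S$ be any map, let $g,g'\in G$, and let $g_{1},\ldots,g_{k}$ be independent with laws in $\Pc$. Then with probability at least $1-C\rho^{k}$ there is $0\le i\le k-M$ such that $x:=gZ_{i}$ and $s:=(g_{i+1},\ldots,g_{i+M})$ satisfy
\[
s\in S\setminus\{\sigma(x)\}\quad\text{and}\quad gZ_{k}g'\in\Sh(x,s).
\]
\end{prop}

\begin{proof}
Divide the steps into $\lfloor k/M\rfloor$ blocks of length $M$ and a remainder. The law of each block dominates $\theta:=512c^{M}$ times the uniform measure on $S$. We may therefore flag the blocks independently with probability $\theta$, in such a way that flagged blocks are uniform on $S$. Condition on the flags and on all steps outside the flagged blocks. Then
\[
z:=gZ_{k}g'=w_{0}\Pi(s_{1})w_{1}\cdots\Pi(s_{m})w_{m},
\]
where the $w_{j}$ are fixed and the $s_{j}$ are independent and uniform on $S$. For $1\le j\le m$, let $x_{j}:=w_{0}\Pi(s_{1})\cdots w_{j-1}$, $p_{j}:=x_{j}o$ and $\gamma_{j}:=x_{j}\Gamma(s_{j})$. Let $p_{0}:=o$ and $p_{m+1}:=zo$.

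Start with the list $0,1,\ldots,m+1$. An index $j\in[1,m]$ whose neighbors in the current list are $i<j<i'$ is
\begin{itemize}
\item \emph{left-bad} if $s_{j}=\sigma(x_{j})$ or $(p_{i},\gamma_{j})$ is not $K_{0}$-aligned;
\item \emph{right-bad} if $(\gamma_{j},p_{i'})$ is not $K_{0}$-aligned.
\end{itemize}
Delete the smallest bad index, and repeat until none is left. Suppose that indices $j_{1}<\cdots<j_{r}$ in $[1,m]$ survive, with $r\ge1$. By Fact \ref{fact:align}(1), $(o,\gamma_{j_{1}},\ldots,\gamma_{j_{r}},zo)$ is $D_{0}$-aligned. By Fact \ref{fact:align}(2), the pair $(x_{j_{1}},s_{j_{1}})$ is then as required.

Suppose instead that all of $1,\ldots,m$ are deleted. For each $j$, record its two neighbors at the time of deletion and one reason, left or right. The index deleted last has neighbors $0$ and $m+1$, and the same description applies recursively on each side of it. So the neighbors are determined by a binary tree with $m$ nodes, and there are at most $4^{m}2^{m}$ records.

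Fix a record. By Fact \ref{fact:Schottky}(2), a left reason confines $s_{j}$ to at most two values determined by $s_{1},\ldots,s_{j-1}$. A right reason confines $s_{j}$ to at most one value determined by $s_{j+1},\ldots,s_{m}$, since $(x_{j}\Pi(s_{j}))^{-1}p_{i'}$ depends only on these. One of the two reasons occurs at least $m/2$ times. We keep only the constraints of that kind, and reveal the $s_{j}$ in increasing or decreasing order accordingly. This shows that the record has probability at most $(2/512)^{m/2}=16^{-m}$.

Hence the probability of failure is at most $\E\,2^{-m}=(1-\theta/2)^{\lfloor k/M\rfloor}$.
\end{proof}

No shadow contains the identity, so taking $g=g'=id$ gives
\begin{equation}\label{eqn:transient}
\sup_{\nu\in\Pc}\sum_{n\ge0}\nu^{\ast n}(id)<\infty.
\end{equation}

\section{Twice differentiability of the escape rate}\label{section:diff}

\subsection{Defect}

The following bound is essentially \cite[Corollary 4.2]{Cho24}.

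\begin{lem}\label{lem:defect}
Let $g_{1},\ldots,g_{n}$ be independent with laws in $\Pc$ and with $\E\|g_{i}\|^{sym}\le\Lambda$. Then for each $g'\in G$,
\[
0\le\E\big[\|Z_{n}\|+\|g'\|-\|Z_{n}g'\|\big]\le E_{0}+\frac{C\Lambda}{1-\rho}.
\]
\end{lem}

\begin{proof}
Let $R\le n$ be the least $k\ge0$ such that $Z_{n-k}o$ lies in the $0.1E_{0}$-neighborhood of $[o,Z_{n}g'o]$. Write $x=Z_{n-R}$ and $Z_{n}=xy$. Then
\[
\|Z_{n}g'\|\ge\|x\|+\|yg'\|-E_{0}\ge\|Z_{n}\|+\|g'\|-\|y\|^{sym}-E_{0}.
\]
Proposition \ref{prop:pivot} for the last $j-1$ steps gives $\Prob(R\ge j\mid g_{1},\ldots,g_{n-j+1})\le C\rho^{j-1}$. Therefore
$\E\|y\|^{sym}\le\sum_{j}\E[\|g_{n-j+1}\|^{sym}1_{R\ge j}]\le C\Lambda/(1-\rho)$.
\end{proof}

No more geometry is needed for Theorem \ref{thm:C2}. Let $\U$ be an open convex subset of an affine Banach space, and let $\U^{\ast}$ be the set of finite words with letters in $\U$. In this section $\mu^{n}$ denotes the word with $n$ letters $\mu$, and $|u|$ is the length of a word $u$. A function of words is \emph{multi-affine} if it is affine in each letter separately. Thus a random letter that is independent of the others may be replaced by its mean when we take expectations.

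\begin{definition}
An \emph{affine quasimorphism} is a multi-affine function $f:\U^{\ast}\to\R$ that vanishes on the empty word, is bounded on one-letter words, and has bounded \emph{defect}
\[
\partial f(u,v):=f(uv)-f(u)-f(v).
\]
\end{definition}

\begin{thm}\label{thm:abstract}
For every affine quasimorphism $f$, the function $l(\mu):=\lim_{n}f(\mu^{n})/n$ is twice continuously Fr\'echet differentiable on $\U$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:C2}]
Let $\U:=\{\nu:\|\nu-\mu\|_{\mu}<1/2\}$. It lies in some $\Pc$, and its members have uniformly bounded first moments. By Lemma \ref{lem:defect}, $f(\nu_{1}\cdots\nu_{n}):=L(\nu_{1}\ast\cdots\ast\nu_{n})$ is an affine quasimorphism. So $l$ is $C^{2}$ near $\mu$. The same argument applies to every $\nu\in\U(\mu)$, and the norms $\|\cdot\|_{\nu}$ and $\|\cdot\|_{\mu}$ are equivalent.
\end{proof}

The rest of this section proves Theorem \ref{thm:abstract}. If $\U$ contains a ball of radius $r_{0}$, then a multi-affine function bounded by $K$ on $\U^{n}$ is $(K/r_{0})$-Lipschitz in each letter. Also, almost additivity gives $|f(\mu^{n})-nl(\mu)|\le\sup|\partial f|$. In particular $l$ is bounded and continuous.

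\subsection{Decoupling}

\begin{lem}\label{lem:average}
Let $\mu\in\U$ and $u\in\U^{k}$. There is a sequence $\delta_{n}\to0$ such that every bounded multi-affine function $F$ on $\U^{n+k}$ satisfies
\[
\Big|\frac{1}{n+1}\sum_{i=0}^{n}F(\mu^{i}u\mu^{n-i})-F(\mu^{n+k})\Big|\le\delta_{n}\sup|F|.
\]
\end{lem}

\begin{proof}
Since $\U$ is open, $\mu$ is the barycenter of a finitely supported probability $P$ on $\U$ that charges every letter of $u$. Let $W$ be a word with $n+k$ independent letters of law $P$, and let $N$ count the occurrences of $u$ in $W$. The difference in question equals $\E[F(W)(N/\E N-1)]$. Now $\E N=(n+1)P^{k}(u)$, while the variance of $N$ is $O(n)$.
\end{proof}

We use the biharmonic representatives of Burger--Monod \cite{BM99} and Bj\"orklund--Hartnick \cite{BH11}. Fix a translation-invariant mean $\mathfrak{m}$ on bounded functions of $(i,j)\in\Z_{\ge0}^{2}$, and set
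\[
f_{\mu}(u):=\mathfrak{m}\big[f(\mu^{i}u\mu^{j})-f(\mu^{i+j})\big].
\]

\begin{lem}\label{lem:harmonic}
\begin{enumerate}
\item $f_{\mu}$ is an affine quasimorphism, and $|f_{\mu}-f|\le3\sup|\partial f|$.
\item $f_{\mu}(\mu u)=f_{\mu}(u\mu)=f_{\mu}(u)+l(\mu)$ for every word $u$.
\item $f_{\mu}$ is unchanged if $f$ is replaced by an affine quasimorphism at bounded distance from $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is immediate. By invariance of $\mathfrak{m}$, both $f_{\mu}(\mu u)-f_{\mu}(u)$ and $f_{\mu}(u\mu)-f_{\mu}(u)$ equal $\mathfrak{m}[f(\mu^{i+j+1})-f(\mu^{i+j})]$. This is $l(\mu)$, because $f(\mu^{n})-nl(\mu)$ is bounded.

For Item (3), let $b$ be bounded and multi-affine. Invariance gives
\[
\mathfrak{m}[b(\mu^{i}u\mu^{j})]=\mathfrak{m}\Big[\frac{1}{n+1}\sum_{k=0}^{n}b(\mu^{i+k}u\mu^{n-k+j})\Big].
\]
By Lemma \ref{lem:average}, this is within $\delta_{n}\sup|b|$ of $\mathfrak{m}[b(\mu^{i+j+n+|u|})]=\mathfrak{m}[b(\mu^{i+j})]$. Let $n\to\infty$.
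\end{proof}

From now on we fix $\mu\in\U$ and write $\varphi:=f_{\mu}$. Define the bounded function
\[
I(u,w,v):=\varphi(uwv)-\varphi(u)-\varphi(w)-\varphi(v).
\]
The next proposition is the main step. Its idea is that a long random stretch contains a place where the defect is almost maximal. A positive interaction across the stretch would add to that defect and push it above the supremum.

\begin{prop}\label{prop:decouple}
We have $\sup_{u,v}|I(u,\mu^{N},v)|\to0$ as $N\to\infty$.
\end{prop}

\begin{proof}
Let $\Delta:=\sup\partial\varphi$ and $\epsilon>0$. Choose words $a,b$ with $\partial\varphi(a,b)\ge\Delta-\epsilon$. Expanding the definitions, we have for all words $u,w,w',v$
\[
\partial\varphi(uw,w'v)=\partial\varphi(w,w')+I(u,ww',v)-I(u,w,\emptyset)-I(\emptyset,w',v).
\]
Take $w=\mu^{i}a$ and $w'=b\mu^{n-i}$. By Lemma \ref{lem:harmonic}(2), we have $\partial\varphi(w,w')=\partial\varphi(a,b)$. For the same reason we may append letters $\mu$ to $w$ in $I(u,w,\emptyset)$, and prepend them to $w'$ in $I(\emptyset,w',v)$. Since the left side is at most $\Delta$, we obtain
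\[
\epsilon\ge I(u,\mu^{i}ab\mu^{n-i},v)-I(u,\mu^{i}a\mu^{n-i},\emptyset)-I(\emptyset,\mu^{i}b\mu^{n-i},v).
\]
Average over $0\le i\le n$ and apply Lemma \ref{lem:average} to each of the three terms. Lemma \ref{lem:harmonic}(2) gives $I(u,\mu^{k},\emptyset)=I(\emptyset,\mu^{k},v)=0$ for all $k$. Hence
\[
I(u,\mu^{n+|ab|},v)\le\epsilon+o(1)\qquad(n\to\infty),
\]
uniformly in $u$ and $v$. The lower bound follows by applying this to $-f$.
\end{proof}

\begin{cor}\label{cor:decouple}
For each $\epsilon>0$ there are $N$ and a neighborhood of $\mu$ such that every $\nu$ in this neighborhood satisfies
\[
\sup_{u,v}|I(u,\nu^{N},v)|\le\epsilon\quad\text{and}\quad\sup_{u}|f_{\nu}(u)-\varphi(u)|\le4\epsilon.
\]
\end{cor}

\begin{proof}
The first inequality follows from Proposition \ref{prop:decouple}, because $I$ is uniformly Lipschitz in each letter. Using it twice, we see that for $i,j\ge N$ the number $\varphi(\nu^{i}u\nu^{j})$ is within $2\epsilon$ of
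\[
\varphi(\nu^{i-N})+\varphi(\nu^{N})+\varphi(u)+\varphi(\nu^{N})+\varphi(\nu^{j-N}).
\]
This also holds for $u=\emptyset$, so $|\varphi(\nu^{i}u\nu^{j})-\varphi(\nu^{i+j})-\varphi(u)|\le4\epsilon$. Now apply $\mathfrak{m}$ and Lemma \ref{lem:harmonic}(3).
\end{proof}

\subsection{Cutting at the minimum}\label{subsection:WH}

We recall the Wiener--Hopf factorization of the simple random walk, in its pathwise form (cf.\ \cite[Chapter XII]{Fel71}, \cite{GP80}). For $0<t<1$ put
\[
p:=\frac{1+t}{2},\qquad r:=\sqrt{\frac{1-t}{1+t}},\qquad\tau:=\sqrt{1-t^{2}},
\]
so that $p(1-r)^{2}=1-\tau$. Let $J,J'$ be random integers that equal $j\ge0$ with probability $(1-r)r^{j}$. We define two random words in the signs $\pm1$, making all choices independently.
\begin{itemize}
\item Draw i.i.d.\ signs of mean $-t$ until their sum equals $-(J+1)$. Call the resulting word $U^{-}$. It ends with $-1$, and we let $U$ be $U^{-}$ without this last letter.
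\item Draw i.i.d.\ signs of mean $t$ until their sum equals $J'$. Let $V$ be the resulting word read backwards. It is empty if $J'=0$.
\end{itemize}
Put $n_{-}:=\E|U^{-}|$ and $n_{+}:=\E|V|$.

\begin{lem}\label{lem:WH}
For every sign word $w$ we have $\Prob(UV=w)=(1-\tau)(\tau/2)^{|w|}$. In other words, $UV$ consists of fair signs and has an independent geometric length. In particular $n_{-}+n_{+}=1/(1-\tau)=(1+\tau)/t^{2}$.
\end{lem}

\begin{proof}
The values of $U$ are the words $u$ whose suffixes all have sum $\le0$. The values of $V$ are the words $v$ whose nonempty prefixes all have sum $>0$. For signs of mean $\pm t$, a word $w$ with sum $\pm j$ has probability $(\tau/2)^{|w|}r^{-j}$. Hence
\begin{equation}\label{eqn:UV}
\Prob(U=u)=p(1-r)(\tau/2)^{|u|},\qquad\Prob(V=v)=(1-r)(\tau/2)^{|v|}.
\end{equation}
Every word has exactly one factorization $uv$ of this kind, namely at the last minimum of its partial sums.
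\end{proof}

The next lemma finds a stretch of fair signs near the cut.

\begin{lem}\label{lem:gap}
Let $N\ge1$ and $\epsilon>0$. The following hold for every large $k$, where $V_{1}$ denotes the first $k$ letters of $V$ (all of $V$ if it is shorter).
\begin{enumerate}
\item The law of $V_{1}$ converges as $t\to0$.
\item For small $t$ there is an event $\mathcal{E}$, determined by $V$ and of probability at least $1-\epsilon$, on which $V=V_{1}V_{2}V_{3}$ with $|V_{2}|=N$. Given $\mathcal{E}$, the word $V_{2}$ is uniform and independent of $(V_{1},V_{3})$.
\end{enumerate}
The same statements hold for $U$ read from right to left.
\end{lem}

\begin{proof}
The minimum of the partial sums of $UV$ is $-J$. By Lemma \ref{lem:WH}, the sum of $(\tau/2)^{|w|}$ over the words whose partial sums all exceed $-y$ is therefore $(1-r^{y})/(1-\tau)$, for $y\ge1$.

Let $\mathcal{E}$ be the event that $|V|\ge k+N$, that $V_{1}$ has sum $y>N$, and that all partial sums of $V_{3}$ exceed $-(y-N)$. On this event every value of $V_{2}$ is allowed, and all values have the same probability by \eqref{eqn:UV}. If $v_{1}$ has length $k$, positive partial sums and sum $y>N$, then
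\[
\Prob(V_{1}=v_{1},\mathcal{E})=(1-r)(\tau/2)^{k}\tau^{N}\frac{1-r^{y-N}}{1-\tau}\longrightarrow2^{1-k}(y-N)\qquad(t\to0).
\]
Let $(\Sigma_{i})$ be the simple random walk on $\Z$, and let $A_{k}$ be the event $\Sigma_{1},\ldots,\Sigma_{k}>0$. Optional stopping gives $2\E[\Sigma_{k}1_{A_{k}}]=1$. The display with $N=0$ thus identifies a limit law of total mass $1$, which proves Item (1). For general $N$ it gives $\lim_{t\to0}\Prob(\mathcal{E})\ge1-2N\Prob(A_{k})$. Since $\Prob(A_{k})\to0$, Item (2) follows.

Finally, reverse $U$, change all its signs and put $+1$ in front. By \eqref{eqn:UV}, the result has the law of $V$ conditioned to be nonempty. This condition has probability $r\to1$, so the statements for $U$ follow.
\end{proof}

\subsection{Second differences}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Let the ball of radius $2r_{0}$ about $\mu$ lie in $\U$. Let $\|\nu-\mu\|<r_{0}$ and $\|\eta\|\le r_{0}$. We view sign words as elements of $\U^{\ast}$ by substituting $\nu\pm\eta$ for $\pm1$.

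If signs of mean $-t$ are appended one at a time, then $f_{\nu-t\eta}(w)-|w|\,l(\nu-t\eta)$ is a martingale with bounded increments, by Lemma \ref{lem:harmonic}. The same holds for $\nu+t\eta$ when signs of mean $t$ are prepended. Optional stopping and Lemma \ref{lem:WH} give
\begin{gather*}
\E f_{\nu-t\eta}(U^{-})=n_{-}l(\nu-t\eta),\qquad\E f_{\nu+t\eta}(V)=n_{+}l(\nu+t\eta),\\
\E f_{\nu}(UV)=(n_{-}+n_{+}-1)l(\nu).
\end{gather*}
Define $\Psi(\nu,\eta,t):=l(\nu)+\E[f_{\nu}(UV)-f_{\nu-t\eta}(U^{-})-f_{\nu+t\eta}(V)]$. Adding the identities for $\eta$ and for $-\eta$, we get
\begin{equation}\label{eqn:second}
\frac{l(\nu+t\eta)+l(\nu-t\eta)-2l(\nu)}{t^{2}}=-\frac{\Psi(\nu,\eta,t)+\Psi(\nu,-\eta,t)}{1+\tau}.
\end{equation}

We claim that $\Psi(\nu,\eta,t)$ converges as $(\nu,t)\to(\mu,0)$, uniformly in $\eta$. By Corollary \ref{cor:decouple}, we may replace $f_{\nu}$ and $f_{\nu\pm t\eta}$ by $\varphi$ at a cost $o(1)$. Hence
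\[
\Psi(\nu,\eta,t)=l(\mu)-\varphi(\mu-\eta)+\E\big[\partial\varphi(U,V)-\partial\varphi(U,\nu-\eta)\big]+o(1),
\]
uniformly in $\eta$. Given $\epsilon>0$, take $N$ from Corollary \ref{cor:decouple}, and then $k$ from Lemma \ref{lem:gap}. On the event $\mathcal{E}$, averaging over $V_{2}$ replaces it by $\nu^{N}$. Moreover, for $\nu$ near $\mu$,
\[
|\partial\varphi(u,v_{1}\nu^{N}v_{3})-\partial\varphi(u,v_{1})|=|I(uv_{1},\nu^{N},v_{3})-I(v_{1},\nu^{N},v_{3})|\le2\epsilon.
\]
Since $U$ and $V$ are independent, replacing $V$ by $V_{1}$ changes the expectation by at most $2\epsilon(1+\sup|\partial\varphi|)$. By the mirror argument, we can then replace $U$ by its last $k$ letters in both terms, at a cost $O(\epsilon)$. What remains is a sum over finitely many pairs of sign words. The weights converge as $t\to0$ by Lemma \ref{lem:gap}(1), and the summands are bounded and Lipschitz in $\nu$, uniformly in $\eta$. So $\Psi$ satisfies the uniform Cauchy criterion, which proves the claim.

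Since $\mu$ was arbitrary, rescaling $\eta$ gives the following. For every $\mu\in\U$, the left side of \eqref{eqn:second} converges to a limit $Q_{\mu}(\eta)$ as $(\nu,t)\to(\mu,0)$, uniformly over $\|\eta\|\le1$. In particular $Q_{\mu}$ is bounded on the unit ball. Letting $t\to0$ first, we also get
\begin{equation}\label{eqn:Qcont}
\sup_{\|\eta\|\le1}|Q_{\nu}(\eta)-Q_{\mu}(\eta)|\to0\qquad(\nu\to\mu).
\end{equation}

On a finite-dimensional affine slice of $\U$, the second difference quotients converge locally uniformly. So the distributional derivative $\partial_{\eta}^{2}l$ is the continuous function $\nu\mapsto Q_{\nu}(\eta)$, for each direction $\eta$ of the slice. By polarization all second derivatives are continuous, and $l$ is $C^{2}$ on the slice.

Consequently the directional derivative $dl_{\nu}(\eta)$ is linear in $\eta$, and $Q_{\nu}$ comes from a bounded symmetric bilinear form $Q_{\nu}(\cdot,\cdot)$. Since $l$ is bounded and $Q$ is locally bounded, Taylor's formula on segments shows that $dl_{\nu}$ is bounded and is a Fr\'echet derivative. Finally, $dl_{\nu+\xi}(\eta)-dl_{\nu}(\eta)=\int_{0}^{1}Q_{\nu+s\xi}(\xi,\eta)\,ds$, and \eqref{eqn:Qcont} finishes the proof.
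\end{proof}

\section{Optimality of the regularity}\label{section:sharp}

We perturb the word length $|\cdot|$ of a free group $F$ of finite rank. The first task is to realize the perturbation on a geodesic space.

\begin{lem}\label{lem:realize}
Let $\psi:F\to\R$ satisfy $\psi(w^{-1})=\psi(w)$ and $|\psi(w)|\le|w|/2$. Suppose that $|\psi(uv)-\psi(u)-\psi(v)|\le1$ whenever $|uv|=|u|+|v|$. Then $F$ acts on a Gromov hyperbolic graph $X$, the orbit map is a quasi-isometry, and $d(o,wo)-|w|-\psi(w)$ is bounded.
\end{lem}

\begin{proof}
Let $\beta(w):=|w|+\psi(w)\ge0$. Put $d_{0}(x,y):=\lceil\beta(x^{-1}y)\rceil+3$ for $x\neq y$, and $d_{0}(x,x):=0$. If $uv$, $v^{-1}w$ and $uw$ are reduced, then
\[
\beta(uw)\le\beta(u)+\beta(w)+1\le\beta(uv)+\beta(v^{-1}w)+3.
\]
So $d_{0}$ is a left-invariant metric on $F$, bi-Lipschitz to the word metric. Neighbors in the Cayley tree are at $d_{0}$-distance at most $5$. If $m$ lies between $x$ and $z$ in the tree, then
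\begin{equation}\label{eqn:between}
d_{0}(x,m)+d_{0}(m,z)\le d_{0}(x,z)+6.
\end{equation}

For each ordered pair $x\ne y$ in $F$, attach a new path with $n:=d_{0}(x,y)$ edges from $x$ to $y$. For $0<k<n$, let $m$ be the first point on the tree geodesic from $x$ to $y$ with $d_{0}(x,m)\ge k$. Join the $k$-th vertex of the new path to $m$ by a further path with $11$ edges. This defines a graph $X$ with an $F$-action, in which $F$ is coarsely dense. Let $o:=id$.

It suffices to show that $d=d_{0}$ on $F$, since $X$ is then quasi-isometric to a tree. Clearly $d\le d_{0}$. Fix $z\in F$. Define $\Phi:=d_{0}(\cdot,z)$ on $F$, and give the $k$-th vertex above the value
\[
\Phi:=\max\{d_{0}(x,z)-k,\ d_{0}(y,z)-(n-k)\}.
\]
For $k=0$ and $k=n$ this agrees with the values at $x$ and $y$. We have $k\le d_{0}(x,m)\le k+5$, and hence $n-k-5\le d_{0}(y,m)\le n-k+6$. Moreover, $m$ lies between $x$ and $z$ or between $y$ and $z$. The triangle inequality and \eqref{eqn:between} now show that the value above is within $11$ of $d_{0}(m,z)$. So $\Phi$ extends to a $1$-Lipschitz function on $X$, and $d(\cdot,z)\ge d_{0}(\cdot,z)$ on $F$.
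\end{proof}

For such an action, distinct free generators are independent contracting isometries. The first example is a Weierstrass-type lacunary series of counting functions in the style of Brooks \cite{Bro81}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
We use the classical description of the $\mu_{p}$-walk \cite{DM61,Led01}. It converges to an infinite reduced word, and $Z_{N}$ agrees with a prefix of this word up to $o(N)$ letters. Let $q_{x}=q_{x^{-1}}$ be the probability that the limit begins with $x$, so that $q_{a}+q_{b}=1/2$. The letters of the limit form a Markov chain with transition probabilities $q_{y}/(1-q_{x})$ for $y\neq x^{-1}$. Its stationary law is proportional to $q_{x}(1-q_{x})$. Finally, $|Z_{N}|/N\to v(p):=1-2pq_{a}-2(1-p)q_{b}\in(0,1)$.

The probability of ever hitting the generator $x$ is $z_{x}=q_{x}/(1-q_{x})$. The equation $z_{x}=\mu_{p}(x)+z_{x}\sum_{y\ne x}\mu_{p}(y)z_{y}$ shows that $\mu_{p}(x)$ is proportional to
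\[
\frac{z_{x}}{1-z_{x}^{2}}=\frac{q_{x}(1-q_{x})}{1-2q_{x}}.
\]
This expression has positive derivative in $q_{x}\in(0,1/2)$. Hence $q_{a}$ is analytic in $p$ with positive derivative. The same is then true of the stationary frequency $m(p)$ of the letters $a^{\pm1}$.

Let $A(u)$ count the letters $a^{\pm1}$ in $u$. For a reduced word $w$ and $n\ge2$, put
\[
\psi_{n}(w):=\frac1n\sum_{u}\cos\frac{A(u)}{\sqrt n},
\]
where $u$ runs over the subwords of length $n$ of $w$, with multiplicity. Each $\psi_{n}$ satisfies the hypotheses of Lemma \ref{lem:realize}. So does $\psi:=\sum_{k\ge1}2^{-k}\psi_{n_{k}}$, for any integers $n_{k}\ge2$. For the resulting action, the ergodic theorem gives
\[
\ell=v+\sum_{k}2^{-k}\ell_{n_{k}},\qquad\ell_{n}(p):=\frac{v(p)}{n}\,\E_{p}\cos\frac{A_{n}}{\sqrt n},
\]
where $A_{n}$ counts the letters $a^{\pm1}$ among $n$ steps of the stationary chain. Each $\ell_{n}$ is analytic, and $|\ell_{n}|\le1/n$.

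The central limit theorem for finite irreducible aperiodic chains holds locally uniformly in the transition matrix. It gives $\E_{p}e^{iA_{n}/\sqrt n}=e^{i\sqrt n\,m(p)-\varsigma(p)^{2}/2}+o(1)$ locally uniformly in $p$, with $\varsigma$ continuous. So for fixed $p$, uniformly in $s\in[0,3]$,
\[
n\,\ell_{n}(p+s/\sqrt n)=v(p)e^{-\varsigma(p)^{2}/2}\cos\big(\sqrt n\,m(p)+s\,m'(p)\big)+o(1).
\]
Let $\Delta_{\delta}^{3}$ denote the third forward difference with step $\delta$. Since $m'(p)\neq0$, the quantity $\max_{0\le s\le1}|\mathrm{Re}\,e^{i\theta}(e^{ism'(p)}-1)^{3}|$ is positive for every $\theta$. By compactness it is bounded below. Hence there are $c(p)>0$ and $0<\delta_{n}\le1/\sqrt n$ such that
\[
|\Delta^{3}_{\delta_{n}}\ell_{n}(p)|\ge c(p)/n\qquad\text{for all large }n.
\]

Choose $n_{k}$ inductively, so large that $n_{k}\ge kn_{k-1}$, that $\omega(3/\sqrt{n_{k}})\le4^{-k}$, and that the third derivative of $v+\sum_{j<k}2^{-j}\ell_{n_{j}}$ is bounded by $4^{-k}\sqrt{n_{k}}$ on $[1/k,1-1/k]$. Fix $p\in(0,1)$, let $k$ be large and put $\delta:=\delta_{n_{k}}$. The terms before the $k$-th contribute at most $4^{-k}/n_{k}$ to $\Delta_{\delta}^{3}\ell(p)$, and the later ones at most $8\cdot2^{-k}/n_{k+1}$. Thus
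\[
|\Delta_{\delta}^{3}\ell(p)|\ge(c(p)-o(1))\,2^{-k}/n_{k}.
\]
By Theorem \ref{thm:C2}, $\ell$ is $C^{2}$. If $|\ell''(p')-\ell''(p)|\le K\omega(|p'-p|)$ held near $p$, we would have $|\Delta_{\delta}^{3}\ell(p)|\le2K\delta^{2}\omega(3\delta)\le2K4^{-k}/n_{k}$. This is a contradiction for large $k$.
\end{proof}

The second example is modeled on Rolli's quasimorphisms \cite{Rol09}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $\kappa(n):=\mathrm{Re}\prod_{j=1}^{n}(1+i/j)$ for $n\ge0$. Then $|\kappa(n)|\le\sqrt{\sinh(\pi)/\pi}<2$, and the binomial series gives $\sum_{n}\kappa(n)(1-t)^{n}=\mathrm{Re}\,t^{-1-i}$.

To each pair of consecutive occurrences of $c^{\pm1}$ in a reduced word $w$, separated by $n$ other letters, assign the weight $\kappa(n)/4$. Let $\psi(w)$ be the total weight. Lemma \ref{lem:realize} applies to $\psi$. The walk in the statement has no cancellation, and gaps of length $n$ occur with frequency $t^{2}(1-t)^{n}$. Its escape rate is therefore $1+\frac{t^{2}}{4}\mathrm{Re}\,t^{-1-i}=1+\frac t4\cos(\log t)$.
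\end{proof}

\section{Differentiability of the entropy}\label{section:entropy}

In this section we assume the hypotheses of Theorem \ref{thm:entropy}. As in Chawla--Forghani--Frisch--Tiozzo \cite{CFFT22}, we recover an intermediate position of the walk from the endpoint and a little extra information, by using pivots. There the extra information involves distances along the geodesic, and has entropy $o(n)$. We count instead the places where the mass of the shadows is halved. This brings the cost down to $\log n$.

\subsection{Shadows for WPD elements}

Let $E_{1}:=E(E_{0}+3K_{0},K_{0})$, and let $g$ be the WPD element. We choose the set $S$ of Section \ref{section:pivoting} using the last part of Fact \ref{fact:Schottky}. If $w$ moves $o$ and $ug^{n}uo$ by at most $E_{0}$, then $u^{-1}wu$ moves $o$ and $g^{n}o$ by at most $E_{0}+2\|u\|$. For a suitable large $n$, we therefore have $M>M(E_{0}+3K_{0},K_{0})$ and
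\begin{equation}\label{eqn:WPD}
\#\{w\in G: w\text{ moves $o$ and $\Pi(s)o$ by at most }E_{0}\}<\infty\qquad(s\in S).
\end{equation}
Define
\begin{align*}
\Oo(x)&:=\{z\in G:d(xo,[o,zo])\le E_{1}\},\\
\Oo(x,s)&:=\{z\in\Oo(x):(zo,x\Gamma(s))\text{ is not $K_{0}$-aligned}\}.
\end{align*}
Note that $\Sh(x,s)\subseteq\Oo(x)$. For fixed $x$, the sets $\Oo(x,s)$ are pairwise disjoint by Fact \ref{fact:Schottky}(2).

\begin{lem}\label{lem:nest}
There are constants $B$ and $N_{0}$ such that the following hold for all $z\in G$.
\begin{enumerate}
\item If $z\in\Sh(x,s)\cap\Oo(x')$ and $\|x'\|\ge\|x\|+B$, then $\Oo(x')\subseteq\Oo(x,s)$.
\item At most $N_{0}$ pairs $(x,s)$ with $z\in\Sh(x,s)$ have $\|x\|$ in a given closed interval of length $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $B>3E_{1}+K_{0}+\max_{s}\diam\Gamma(s)$. Let $[p,q]\subseteq[o,zo]$ be the subsegment that fellow travels $\gamma:=x\Gamma(s)$. If $y\in\pi_{\gamma}(o)$ and $y'\in[p,q]$ is $0.1E_{0}$-close to $y$, then $d(o,y')\le d(o,p)+0.2E_{0}$. Hence $d(y,xo)\le0.4E_{0}$. The same argument applies at the other end, so $(o,\gamma,zo)$ is $E_{0}$-aligned.

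Now let $z'\in\Oo(x')$, and pick $m\in[o,zo]$ and $m'\in[o,z'o]$ within $E_{1}$ of $x'o$. The terminal segments $[m,zo]$ and $[m',z'o]$, and any geodesic $[m,m']$, stay at distance at least $\|x'\|-3E_{1}$ from $o$. So they avoid the $K_{0}$-neighborhood of $\gamma$, and each has projection of diameter less than $K_{0}$. It follows that $(o,\gamma,z'o)$ is $(E_{0}+3K_{0})$-aligned. Fact \ref{fact:align}(2) gives $z'\in\Oo(x)$. Since $\|\Pi(s)\|>E_{0}+4K_{0}$, the pair $(z'o,\gamma)$ is not $K_{0}$-aligned.

(2) Suppose that $z\in\Sh(x,s)\cap\Sh(x',s)$ and $|\|x\|-\|x'\||\le0.1E_{0}$. The two corresponding subsegments of $[o,zo]$ begin within $0.3E_{0}$ of each other, and their lengths are within $0.2E_{0}$ of $\|\Pi(s)\|$. Hence $x^{-1}x'$ belongs to the finite set in \eqref{eqn:WPD}. Now cover the given interval by intervals of length $0.1E_{0}$.
\end{proof}

\subsection{Logarithmic defect of the entropy}

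By the \emph{product along a word} $\nu_{1}\cdots\nu_{n}$ we mean $g_{1}\cdots g_{n}$, where the $g_{i}$ are independent with laws $\nu_{i}$. For a random word, this is understood conditionally on the word.

\begin{prop}\label{prop:logDefect}
For all $c,H_{0}>0$ there is $C$ with the following property. Let $\zeta$ be a probability measure on $G$. Consider a random word of finite mean length whose letters $\nu$ lie in $\Pc$ and satisfy $\sum_{g}\nu(g)\log(1/\zeta(g))\le H_{0}$. Let $\alpha$ be the law of the product along it. Then every probability measure $\beta$ of finite entropy satisfies
\begin{equation}\label{eqn:logDefect}
0\le H(\alpha)+H(\beta)-H(\alpha\ast\beta)\le\log(1+H(\alpha))+C.
\end{equation}
Consequently, every probability measure $\kappa$ of finite entropy, including $\delta_{id}$, satisfies
\begin{equation}\label{eqn:hLower}
h(\alpha\ast\kappa)\ge H(\alpha)-\log(1+H(\alpha))-C.
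\end{equation}
\end{prop}

\begin{proof}
By \eqref{eqn:gibbs2}, $H(\alpha)$ is finite. Let $Y$ be the product along the word, let $Y'$ be independent with law $\beta$, and let $Z:=YY'$. The middle term of \eqref{eqn:logDefect} equals $H(Y\mid Z)$.

Let $\lambda$ be the law of $Z$. For each $x\in G$, let $\sigma(x)$ be an element $s\in S$ that maximizes $\lambda(\Oo(x,s))$. By disjointness,
\[
\lambda(\Oo(x,s))\le\tfrac12\lambda(\Oo(x))\qquad(s\ne\sigma(x)).
\]
Call $(x,s)$ a \emph{mark} of $z$ if $s\in S\setminus\{\sigma(x)\}$ and $z\in\Sh(x,s)$. For each $z$, fix an enumeration $(x_{1},s_{1}),(x_{2},s_{2}),\ldots$ of its marks with $\|x_{j}\|$ non-decreasing. By Lemma \ref{lem:nest} we have $\Oo(x_{j+N_{0}})\subseteq\Oo(x_{j},s_{j})$. So $\lambda(\Oo(x_{j}))$ is at least halved when $j$ increases by $N_{0}$, and
\begin{equation}\label{eqn:rank}
j\le N_{0}\Big(1+\log_{2}\frac{1}{\lambda(\Oo(x_{j}))}\Big).
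\end{equation}

Write $Y=g_{1}\cdots g_{n}$, where $n$ is random. Let $R$ be the least $k\in[M,n]$ such that
\[
\big(Z_{n-k},(g_{n-k+1},\ldots,g_{n-k+M})\big)
\]
is a mark of $Z$, and let $K$ be the index of that mark in the enumeration. If there is no such $k$, put $R:=n$ and $K:=0$. Write $x:=Z_{n-R}$ and $Y=xy$.

Condition on the word and on $Y'$. For $1\le j\le n$, Proposition \ref{prop:pivot} gives
\[
\Prob(R\ge j\mid g_{1},\ldots,g_{n-j+1})\le C\rho^{j-1}.
\]
Applying \eqref{eqn:gibbs2} to the last $R$ steps, we get
\[
H(y)\le\log2+\sum_{j\ge1}C\rho^{j-1}(\log2+H_{0})=:C_{1}.
\]
Therefore $H(x)\le H(Y)+C_{1}$ and $H(Y\mid Z)\le H(x\mid Z)+C_{1}$.

We always have $Z\in\Oo(x)$, also when $K=0$ and $x=id$. Hence $\lambda(\Oo(a))\ge\Prob(x=a)$ for each $a\in G$, and \eqref{eqn:rank} yields $\E K\le N_{0}(1+H(x)/\log2)$. Since $x$ is determined by $Z$ and $K$, inequality \eqref{eqn:gibbs1} gives
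\[
H(x\mid Z)\le H(K)\le1+\log(1+\E K)\le\log(1+H(Y))+C_{2}.
\]
This proves \eqref{eqn:logDefect}. For \eqref{eqn:hLower}, take $\beta=\kappa\ast(\alpha\ast\kappa)^{\ast m}$, use $H(\beta)\ge H((\alpha\ast\kappa)^{\ast m})$, and let $m\to\infty$.
\end{proof}

We also need an Abramov-type formula due to Forghani \cite{For17}. We include a short proof that covers the stopping times used below.

\begin{lem}\label{lem:abramov}
Let $g_{i}$ have law $\nu$, with $H(\nu)<\infty$. Suppose that $(g_{i})$ is adapted to a filtration $(\mathcal{F}_{i})_{i\ge0}$ and that $g_{i+1}$ is independent of $\mathcal{F}_{i}$. If $T$ is a stopping time with $0<\E T<\infty$, then the law of $Z_{T}$ has asymptotic entropy $\E T\cdot h(\nu)$.
\end{lem}

\begin{proof}
Concatenating independent copies of $(g_{1},\ldots,g_{T})$ gives an i.i.d.\ sequence of law $\nu$. Let $T_{m}$ be the total length of the first $m$ copies, and let $n:=\lfloor m\E T\rfloor$. By Wald's identity and the law of large numbers, $\frac1m\sum_{i\le T_{m}}\log(2/\nu(g_{i}))$ and $\frac1m\sum_{i\le n}\log(2/\nu(g_{i}))$ converge in $L^{1}$ to the same constant. By \eqref{eqn:gibbs2}, the list of steps between the times $n$ and $T_{m}$ has entropy $o(m)$. Given this list and the sign of $T_{m}-n$, each of $Z_{n}$ and $Z_{T_{m}}$ determines the other. So $H(Z_{T_{m}})=H(Z_{n})+o(m)$.
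\end{proof}

\subsection{Proof of Theorem \ref{thm:entropy}}

Item (1) follows from \eqref{eqn:hLower} with $\alpha=\mu^{\ast n}$, $\zeta=\mu$ and $\kappa=\delta_{id}$.

\begin{proof}[Proof of Item (2)]
It suffices to work near $\mu$. Let $\|\nu-\mu\|_{\mu}\le1/4$, $\|\eta\|_{\mu}\le1/4$ and $0<t\le1/2$. Proposition \ref{prop:logDefect} applies to words in the letters $\nu\pm\eta$, with $\zeta=\mu$ and with uniform constants. Let $\alpha$, $\alpha^{-}$ and $\beta$ be the laws of the products along the words $U$, $U^{-}$ and $V$ of Subsection \ref{subsection:WH}. Lemmas \ref{lem:WH} and \ref{lem:abramov} give
\[
h(\alpha\ast\beta)=(n_{-}+n_{+}-1)h(\nu),\qquad h(\alpha^{-})=n_{-}h(\nu-t\eta),\qquad h(\beta)=n_{+}h(\nu+t\eta).
\]
For the last identity we pass to inverses, which does not change asymptotic entropy.

By \eqref{eqn:gibbs2}, all these measures have entropy $O(t^{-2})$. So by \eqref{eqn:hLower}, $h$ and $H$ differ by $O(\log(1/t))$ on each of them. Moreover $H(\alpha^{-})=H(\alpha)+O(1)$, and $H(\alpha\ast\beta)=H(\alpha)+H(\beta)+O(\log(1/t))$ by \eqref{eqn:logDefect}. Thus
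\[
n_{-}\big(h(\nu)-h(\nu-t\eta)\big)+n_{+}\big(h(\nu)-h(\nu+t\eta)\big)=O(\log(1/t)).
\]
Add the same estimate for $-\eta$ and divide by $n_{-}+n_{+}\ge t^{-2}$. With $w(s):=s^{2}\log(1/s)$, we obtain
\begin{equation}\label{eqn:hSecond}
|h(\nu+\xi)+h(\nu-\xi)-2h(\nu)|\le Cw(\|\xi\|_{\mu})\qquad(\|\xi\|_{\mu}\le1/8).
\end{equation}

Now let $\nu-\mu$, $\xi$ and $\xi'$ be small. Summing \eqref{eqn:hSecond} over dyadic scales shows that $dh_{\nu}(\xi):=\lim_{k}2^{k}(h(\nu+2^{-k}\xi)-h(\nu))$ exists and satisfies
\begin{equation}\label{eqn:hTaylor}
|h(\nu+\xi)-h(\nu)-dh_{\nu}(\xi)|\le Cw(\|\xi\|_{\mu}).
\end{equation}
The expression $h(\nu+\xi+\xi')-h(\nu+\xi)-h(\nu+\xi')+h(\nu)$ is the difference of two second differences centered at $\nu+(\xi+\xi')/2$. It is therefore $O(w(\|\xi\|_{\mu}+\|\xi'\|_{\mu}))$. This shows first that $dh_{\nu}$ is additive. Being bounded near $0$, it is a bounded linear functional, and by \eqref{eqn:hTaylor} it is the Fr\'echet derivative. Second, taking $\|\xi\|_{\mu}=\|\xi'\|_{\mu}=s$ and using \eqref{eqn:hTaylor} twice, we get $|dh_{\nu+\xi'}(\xi)-dh_{\nu}(\xi)|\le Cw(s)$. So $\|dh_{\nu+\xi'}-dh_{\nu}\|\le Cs\log(1/s)$.
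\end{proof}

\begin{proof}[Proof of Item (3)]
Let $t:=\|\nu-\nu'\|_{0}/2>0$. Define probability measures $\lambda$ and $\kappa$ by
\[
(1-t)\lambda=\min(\nu,\nu'),\qquad t\kappa=(\nu-\nu')_{+},
\]
so that $\nu=(1-t)\lambda+t\kappa$. If $\epsilon$ is small, then $t\le1/2$ and $\nu,\nu',\lambda\in\Pc$ for a fixed $c$. Concavity of $H$ gives $H(\lambda)\le2H(\mu)+2$ and $H(\kappa)<\infty$. Let $\chi:=t\sum_{n\ge0}(1-t)^{n}\lambda^{\ast n}$. Then $H(\chi)=O(1/t)$, and Proposition \ref{prop:logDefect} applies to $\alpha=\chi$ with $\zeta=\lambda$. By Lemma \ref{lem:abramov},
\[
h(\chi)=(1-t)h(\lambda)/t,\qquad h(\chi\ast\kappa)=h(\nu)/t.
\]

We first claim that
\begin{equation}\label{eqn:chi}
H(\chi)=h(\lambda)/t+\log(1/t)+O(1).
\end{equation}
The upper bound is \eqref{eqn:hLower}. For the lower bound, run the $\lambda$-walk for two independent geometric times $T$ and $T'$, so that $Z_{T}$ has law $\chi$. Then
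\[
H(\chi)-h(\chi)\ge2H(\chi)-H(\chi\ast\chi)=H(Z_{T}\mid Z_{T+T'}).
\]
Condition further on the whole list of $T+T'$ steps. Then $T$ is uniform on $\{0,\ldots,T+T'\}$, so the last entropy is at least
\[
\E\log(T+T'+1)-\E\log\#\{i\le T+T':Z_{i}=Z_{T}\}.
\]
The first term is at least $\log(1/t)-1$. The second is bounded, by Jensen's inequality and \eqref{eqn:transient}. This proves \eqref{eqn:chi}. Together with \eqref{eqn:hLower}, it gives
\begin{equation}\label{eqn:lipLower}
h(\nu)\ge h(\lambda)-Ct.
\end{equation}

For an upper bound we use the Green function, in the spirit of \cite{BHM08}. For $0<z<1$ let $\mathcal{G}_{z}:=\sum_{n}z^{n}\nu^{\ast n}$ and $\Phi_{z}:=\mathcal{G}_{z}/\mathcal{G}_{z}(id)$. Then $\Phi_{z}(g)$ is the generating function of the hitting time of $g$. Hence $\Phi_{z}(gg')\ge\Phi_{z}(g)\Phi_{z}(g')$ and $\Phi_{z}\ge z\nu$. The measure $(1-z)\Phi_{z}$ has mass at most $1$. Apply Gibbs' inequality with this measure to $(\chi\ast\kappa)^{\ast m}$, divide by $m$ and let $m\to\infty$. Using \eqref{eqn:transient}, we get
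\[
h(\chi\ast\kappa)\le C+\sum_{g}\chi(g)\log\frac{1}{\mathcal{G}_{z}(g)}+\sum_{g}\kappa(g)\log\frac{1}{z\nu(g)}.
\]
We have $\mathcal{G}_{z}\ge\sum_{n}z^{n}(1-t)^{n}\lambda^{\ast n}$. This shows that the first sum is finite. By monotone convergence, its limit as $z\uparrow1$ is at most $\sum_{g}\chi(g)\log(t/\chi(g))=H(\chi)-\log(1/t)$. By \eqref{eqn:chi},
\begin{equation}\label{eqn:lipUpper}
h(\nu)\le h(\lambda)+Ct+\sum_{g}(\nu-\nu')_{+}(g)\log\frac{1}{\nu(g)}.
\end{equation}
Inequalities \eqref{eqn:lipLower} and \eqref{eqn:lipUpper} also hold with $\nu$ and $\nu'$ exchanged, for the same $\lambda$. Item (3) follows.
\end{proof}

\begin{proof}[Proof of Item (4)]
Gibbs' inequality gives $H(\nu)\le H(\mu)+\|\nu-\mu\|_{H}$, so Item (3) applies to all measures that are $\|\cdot\|_{H}$-close to $\mu$. The measure $\eta$ has total mass $0$. It is therefore a $\|\cdot\|_{H}$-limit of finitely supported signed measures $\eta'$ on $\supp\mu$ of total mass $0$. For each such $\eta'$, Item (3) gives $|dh_{\mu}(\eta')|\le C\|\eta'\|_{H}$. So $dh_{\mu}$ extends continuously to $\eta$.

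For small $t$ we have $\mu+t\eta'\ge\mu/2$, and Item (3) yields
\[
|h(\mu_{t})-h(\mu+t\eta')|\le C\|\mu_{t}-\mu-t\eta'\|_{H}\le C|t|\,\|\eta-\eta'\|_{H}+o(t).
\]
By Item (2), $h(\mu+t\eta')=h(\mu)+t\,dh_{\mu}(\eta')+o(t)$. Letting $\eta'\to\eta$, we conclude that $h(\mu_{t})=h(\mu)+t\,dh_{\mu}(\eta)+o(t)$.
\end{proof}

\end{document}
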